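\documentclass[12pt]{article}
\usepackage{fullpage,amsmath,amsfonts,amssymb,amsthm,natbib}
\usepackage{hyperref}
\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathcal{A}}
\renewcommand{\theenumi}{\alph{enumi}}
\renewcommand{\labelenumi}{(\theenumi)}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}
\newtheorem{Cor}{Corollary}
\newtheorem{Prop}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{assumption}{Assumption}

\title{Potentials in Network Games:\\ From Acyclic Preferences to a Canonical Form}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We characterize the network games that have an ordinal potential, assuming real actions, analytic payoffs, and a stable, nonresonant interior equilibrium. On almost every network, the absence of improvement cycles near the equilibrium is equivalent to the existence there of an analytic potential that is a sum over cliques. This potential is unique up to a positive affine transformation. We assume no separability of payoffs. When payoffs are separable across opponents, the conclusion is global: the game has an ordinal potential if and only if it has a weighted potential, so the cross-derivative test of Monderer and Shapley is necessary as well as sufficient. When payoffs depend on a linear aggregate of neighbors' actions, the only acyclic games are those strategically equivalent to a bilinear interaction on a symmetrizable network, less a private cost.
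\end{abstract}

\newpage
\section{Introduction}

Network games owe much of their tractability to potentials. In the linear-quadratic model of \citet{BCZ}, player $i$ earns
\[
u_i(s)=b_is_i+s_i\sum_{j\ne i}g_{ij}s_j-\frac{s_i^2}{2},
\]
and if the weights are symmetric, one function of the profile rises whenever any player switches to a better action. Its maximizers are equilibria, and myopic adjustment cannot cycle. Applications increasingly call for other utilities, and an \emph{ordinal} potential, which records only the sign of each gain, would serve the same purposes. Which network games have one, and what does it look like?

\citet{RS} axiomatize the utilities of network games one player at a time. They close by posing this problem for the game as a whole: find revealed preference conditions for a potential, and find its canonical form. Behind it lies an older question. \citet{MS} characterized smooth exact potential games by the symmetry of cross derivatives, and observed that they knew of no counterpart for ordinal potentials.

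We answer both questions for a broad class of network games. Actions are real, payoffs are analytic, and there is a stable interior equilibrium at which products of best-reply slopes avoid a countable set. Our conditions on the network hold for almost all graphs. The revealed preference condition is the most basic one: no sequence of strict unilateral improvements near the equilibrium returns to its starting point.

Theorem \ref{thm:main} shows that this condition is equivalent to the existence, near the equilibrium, of an analytic ordinal potential
\begin{equation}\label{eq:clique}
\Phi(s)=\sum_{\text{cliques }C}\phi_C(s_C).
\end{equation}
The potential is unique up to scale and location. Thus purely ordinal data determine a cardinal scale that all players share. The theorem puts no restriction on how a player combines her neighbors' actions. If the network has no triangles, \eqref{eq:clique} is a sum over links, so bilateral interaction, the central axiom of Root and Sadler, \emph{follows} from acyclicity.

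For the two standard families of utilities, the local condition has global consequences. Theorem \ref{thm:sep} shows that a game with separable utilities $u_i=\sum_jg_{ij}(s_i,s_j)$ is acyclic if and only if it is a weighted potential game. Theorem \ref{thm:agg} treats arbitrary utilities $U_i(s_i,\sum_jg_{ij}s_j)$. Such a game is acyclic if and only if the weights are symmetrizable and preferences are strategically equivalent to
\begin{equation}\label{eq:canon}
v_i(s)=s_i\sum_{j\ne i}g_{ij}s_j-c_i(s_i).
\end{equation}
A test involving three indifferences identifies preferences of this form.

To see what this excludes, take the leading example of Root and Sadler,
\[
u_i(s)=b_is_i-s_i^2+s_i\ln\Big(\sum_{j\ne i}g_{ij}s_j\Big),
\]
with symmetric nonnegative weights. These preferences are strategically separable, actions are strategic complements, and the matrix of best-reply slopes is symmetrizable. Nevertheless, under our assumptions there are improvement cycles arbitrarily close to the equilibrium. The same is true if we replace the logarithm by any analytic function that is not affine. A modeler who wants a potential may choose costs freely, but she may not choose the shape of the peer effect.

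The proof studies moves that leave the mover indifferent. Near the equilibrium each player has one such move, which is approximately a reflection. We build a power series invariant under all of these moves, one degree at a time, and show that an obstruction at any degree would produce an improvement cycle. Missing links then force the series to be additive after a change of scale. Finally, one player with three suitably unlinked neighbors forces the series to converge.

\subsection*{Related Work}

The closest result is due to \citet{Ewerhart}, who derives necessary conditions for an ordinal potential in a smooth game and shows that they suffice in two classes of games. His conditions restrict cross derivatives at an equilibrium, and the symmetry conclusion of our Lemma \ref{lem:linear} is a network version of them. We find the obstructions of every order and show that there are no others. \citet{VN} characterize ordinal potentials abstractly, through weak improvement cycles and an order condition. \citet{AND} give sufficient conditions for games with continuous actions, and \citet{NS} characterize the demand systems whose pricing games have a transformed potential.

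\citet{BT} and \citet{Ortiz} use the Hammersley--Clifford theorem to decompose an \emph{exact} potential over cliques. Their arguments need payoff differences. Ortiz leaves open whether ordinal potential games admit such a decomposition. He works with finite action sets, and Theorem \ref{thm:main} answers the analogous question for continuous actions. \citet{BKD} and \citet{BKS} use quadratic potentials to study best replies on symmetric and symmetrizable networks. Potentials of that kind need not track other improvements.

Our additivity argument is in the tradition of \citet{Debreu} and \citet{Gorman}; see \citet{QR} for additive representations with overlapping arguments. That literature starts from an order on all profiles. Here no such order is given, since each player compares only her own actions. We also borrow three classical ideas: the reachability argument of \citet{Cara}, the principle that a bounded cocycle is a coboundary \citep{GH}, and the edge classes of \citet{Gallai}. We prove the versions that we need.

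\section{Potentials in Network Games}\label{sec:results}

A \textbf{network game} has players $N=\{1,\dots,n\}$, with $n\ge2$, and a connected undirected graph $G$ on $N$. Player $i$ chooses $s_i$ from an interval $S_i\subseteq\R$. Her utility $u_i$ depends only on $s_i$ and the actions of her neighbors $N_i$. Utilities are continuous on $S=\prod_iS_i$ and real-analytic on its interior. We write $\partial_i$ for $\partial/\partial s_i$.

Two utilities for player $i$ are \textbf{strategically equivalent} if they rank her actions in the same way against every $s_{-i}$. An \textbf{ordinal potential} is a function that is strategically equivalent to every $u_i$. A \textbf{weighted potential} is a function $\Phi$ such that $\lambda_iu_i-\Phi$ is independent of $s_i$ for each $i$, for some constants $\lambda_i>0$. An \textbf{improvement cycle} is a closed sequence of profiles in which, at each step, one player changes her action and strictly gains. The game is \textbf{acyclic near} $s^*$ if some neighborhood of $s^*$ contains no improvement cycle.

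We maintain the following assumption throughout.

\begin{assumption}\label{as}
There is an interior profile $s^*$ at which $\partial_iu_i=0$ and $\partial_i^2u_i<0$ for every $i$. Let $\beta$ be the matrix of best-reply slopes at $s^*$, so $\beta_{ii}=0$ and $\beta_{ij}=-\partial_i\partial_ju_i/\partial_i^2u_i$ for $j\neq i$. Then:
\begin{enumerate}
\item (Stability) Every principal minor of $I-\beta$ is positive.
\item (Nonresonance) For every link $ij$, we have $\beta_{ij}\beta_{ji}\notin\{\cos^2(q\pi):q\in\mathbb{Q}\}$.
\end{enumerate}
\end{assumption}

Part (a) is the P-matrix condition familiar from uniqueness results \citep{PO}. We impose it only at $s^*$, so the game may have other equilibria. Part (b) excludes countably many values, of which only $0,\frac14,\frac12,\frac34$ and $1$ are rational \citep{Niven}. In particular, $\beta_{ij}\ne0$ exactly when $i$ and $j$ are linked.

Our conditions on the network require that it tell some players apart.

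\begin{definition}
A set $K\subseteq N$ is a \textbf{module} if each player outside $K$ is linked either to all of $K$ or to none of it. The network is \textbf{prime} if $N$ is the only module with more than one member. Two players are \textbf{distinguishable} if they are unlinked and $N$ is the only module containing both. A \textbf{fork} consists of a player, its \textbf{center}, and three pairwise distinguishable neighbors, its \textbf{tips}. A \textbf{double fork} is a pair of forks in which each center is a tip of the other fork.
\end{definition}

In a prime network, any player with three mutually unlinked neighbors is the center of a fork. A large random graph with fixed link probability $p\in(0,1)$ meets every condition that we use, with probability tending to one.\footnote{The expected number of nontrivial modules is $\sum_{k=2}^{n-1}\binom nk\big(p^k+(1-p)^k\big)^{n-k}$, which tends to zero. With probability tending to one, every fixed rooted graph also occurs as an induced subgraph rooted at every vertex.} So do many sparse graphs. Suppose $G$ has no triangles. A module $K\ne N$ has an outside neighbor, so its members are mutually unlinked and have the same neighbors. Hence $G$ is prime whenever no two players have the same neighbors.

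\begin{Theorem}\label{thm:main}
Suppose $G$ has a fork. The following are equivalent:
\begin{enumerate}
\item The game is acyclic near $s^*$.
\item The game has an ordinal potential on a neighborhood of $s^*$.
\item On a neighborhood of $s^*$, the game has an analytic ordinal potential $\Phi$ with $\partial_k\partial_l\Phi=0$ for all distinguishable players $k$ and $l$.
\end{enumerate}
Near $s^*$, the potential in (c) is unique up to a positive affine transformation. If $G$ is prime, it has the form \eqref{eq:clique} with analytic functions $\phi_C$.
\end{Theorem}

The proof occupies Sections \ref{sec:moves} and \ref{sec:additive}. Given \eqref{eq:clique}, the utility $u_i$ is strategically equivalent to $\sum_{C\ni i}\phi_C$. An acyclic game on a prime network with a fork is therefore, locally, an exact potential game on the same network written in different units. Without triangles, every clique is a player or a link, which gives the following.

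\begin{Cor}
Suppose $G$ has no triangles, no two players have the same neighbors, and some player has at least three neighbors. If the game is acyclic near $s^*$, then there are functions $\phi_{ij}(s_i,s_j)=\phi_{ji}(s_j,s_i)$ such that each $u_i$ is strategically equivalent near $s^*$ to $\sum_{j\in N_i}\phi_{ij}(s_i,s_j)$.
\end{Cor}

If utilities are separable to begin with, we obtain a differential test on the whole strategy space.

\begin{Theorem}\label{thm:sep}
Suppose $G$ is prime, every player is the center of a fork, and $u_i=\sum_{j\in N_i}g_{ij}(s_i,s_j)$. The following are equivalent:
\begin{enumerate}
\item The game is acyclic near $s^*$.
\item The game has an ordinal potential on $S$.
\item The game has a weighted potential on $S$ of the form $\sum_i\phi_i(s_i)+\sum_{\text{links }ij}\phi_{ij}(s_i,s_j)$.
\item There are constants $\lambda_i>0$ such that $\lambda_i\,\partial_i\partial_ju_i=\lambda_j\,\partial_i\partial_ju_j$ on the interior of $S$ for every link $ij$.
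\end{enumerate}
\end{Theorem}

Most nonlinear models instead make payoffs depend on an aggregate $X_i=\sum_{j\in N_i}g_{ij}s_j$ with constants $g_{ij}\neq0$ \citep[e.g.][]{BBD,PO}.

\begin{definition}
Let $B=\prod_iB_i$ be an open box with $s^*\in B\subseteq S$. Player $i$ has \textbf{threshold preferences} on $B$ if there is a symmetric analytic function $\tau_i$ on $B_i\times B_i$ such that, for $a>b$, the gain $u_i(a,s_{-i})-u_i(b,s_{-i})$ has the sign of $X_i-\tau_i(a,b)$.
\end{definition}

By the implicit function theorem, every utility $U_i(s_i,X_i)$ gives threshold preferences on a small box, after replacing $X_i$ by $-X_i$ if necessary. The box may also be the whole interior of $S$.

\begin{Theorem}\label{thm:agg}
Suppose $G$ has a double fork and all players have threshold preferences on $B$. The following are equivalent:
\begin{enumerate}
\item The game is acyclic near $s^*$.
\item There are constants $\lambda_i>0$ with $\lambda_ig_{ij}=\lambda_jg_{ji}$, and for all $i$ and $a,b\in B_i$,
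\begin{equation}\label{eq:mid}
\tau_i(a,b)=\tfrac12\,\tau_i\big(a,\tfrac{a+b}2\big)+\tfrac12\,\tau_i\big(\tfrac{a+b}2,b\big).
\end{equation}
\item There are constants $\lambda_i>0$ with $\lambda_ig_{ij}=\lambda_jg_{ji}$, and each $u_i$ is strategically equivalent on $B$ to a utility \eqref{eq:canon}.
\end{enumerate}
In this case, an ordinal potential on $B$ is
\begin{equation}\label{eq:canonpot}
\frac12\sum_{i}\sum_{j\in N_i}\lambda_ig_{ij}s_is_j-\sum_i\lambda_ic_i(s_i).
\end{equation}
\end{Theorem}

Condition \eqref{eq:mid} is a revealed preference test. Suppose the aggregate $X$ makes a player indifferent between $a$ and the midpoint of $a$ and $b$, while $X'$ makes her indifferent between the midpoint and $b$. Then $(X+X')/2$ must make her indifferent between $a$ and $b$. If best replies are also linear, each $c_i$ is quadratic. On these networks, acyclicity can thus replace both strategic separability and midpoint indifference in Root and Sadler's derivation of the linear-quadratic model.

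\begin{Cor}\label{cor:psi}
Suppose $G$ has a double fork and $u_i=s_i\psi_i(X_i)-C_i(s_i)$, with $\psi_i$ and $C_i$ analytic on intervals. Unless every $\psi_i$ is affine, every neighborhood of $s^*$ contains an improvement cycle.
\end{Cor}

Section \ref{sec:global} proves Theorems \ref{thm:sep} and \ref{thm:agg} and this corollary.

\section{Indifference Moves}\label{sec:moves}

From now on, translate actions so that $s^*=0$. The divided difference
\[
\delta_i(a,b,s_{-i})=\frac{u_i(a,s_{-i})-u_i(b,s_{-i})}{a-b}
\]
extends analytically across $a=b$ and is symmetric in $a$ and $b$. It vanishes at the origin, and its linear part is a positive multiple of $\sum_j\beta_{ij}s_j-(a+b)/2$. The equation $\delta_i(s_i,b,s_{-i})=0$ therefore has a unique analytic solution $b=\mu_i(s)$ near the origin. This is the action on the other side of the best reply that player $i$ likes exactly as much as $s_i$. It depends only on her own action and those of her neighbors.

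Player $i$'s \textbf{indifference move} is $\sigma_i(s)=(\mu_i(s),s_{-i})$. By the symmetry of $\delta_i$, it is an involution. With $e_i$ the $i$th unit vector, its linear part is
\[
r_i(s)=s-2\xi_i(s)e_i,\qquad\text{where }\xi_i(s)=s_i-\sum_j\beta_{ij}s_j .
\]
Any ordinal potential is invariant under every $\sigma_i$. Our first step recovers such an invariant, as a formal power series, from acyclicity alone. This step works on every connected network.

\begin{Prop}\label{prop:formal}
If the game is acyclic near the origin, there are a positive definite quadratic form $Q$ and a formal power series $P=-Q+(\text{terms of degree at least }3)$ such that $P\circ\sigma_i=P$ for every $i$.
\end{Prop}

\subsection{Proof Preliminaries}

For $t\in[0,1]$, write $\sigma_i^t=(1-t)\,\mathrm{id}+t\sigma_i$ and $r_i^t=(1-t)\,\mathrm{id}+tr_i$. Note that $\varepsilon^{-1}\sigma_i^t(\varepsilon y)\to r_i^t(y)$ as $\varepsilon\to0$, uniformly on compact sets. Since $I-\beta$ is invertible, there is a point $x$ with $\xi_i(x)=1$ for all $i$. Fix $\alpha>0$ so small that every $\xi_i$ is positive on the closure of the open box
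\[
\Omega=\{y: x_i<y_i<x_i+\alpha\text{ for all }i\}.
\]

\begin{lemma}\label{lem:close}
Suppose that, for all small $\varepsilon>0$, some finite composition of maps $\sigma_i^t$ carries $\varepsilon x$ into $\varepsilon\Omega$ through points of norm $O(\varepsilon)$. Then the game is not acyclic near the origin.
\end{lemma}

\begin{proof}
Because $\varepsilon\Omega$ is open, we may perturb each $t$ to lie in $(0,1)$. Near the origin, $u_i$ is strictly concave in $s_i$, so each step then either does nothing or strictly benefits the mover. For small $\varepsilon$, we have $\partial_iu_i<0$ on the closure of $\varepsilon\Omega$ for every $i$. The players can therefore lower their actions to $\varepsilon x$ one at a time, each strictly gaining. This closes a cycle.
\end{proof}

Call $C\subseteq N$ a \textbf{block} if it is a single player, a linked pair, or all of $N$. Let $W_C$ be the group generated by $\{r_i\}_{i\in C}$, let $\overline W_C$ be its closure, and write $W=W_N$.

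\begin{lemma}\label{lem:linear}
Suppose the game is acyclic near the origin. There are constants $\lambda_i>0$ with $\lambda_i\beta_{ij}=\lambda_j\beta_{ji}$. The form $Q(s)=\sum_i\lambda_is_i\xi_i(s)$ is positive definite and invariant under $W$. For each block $C$, the group $\overline W_C$ is transitive on each set on which $Q$ and $s_{-C}$ take given values.
\end{lemma}

\begin{proof}
Fix a link $ij$ and suppose $\beta_{ij}>0>\beta_{ji}$. Hold the other players at $0$ and restrict $i$ and $j$ to $\pm\varepsilon$. For small $\varepsilon$, player $i$ strictly prefers to match $j$, and $j$ strictly prefers not to match $i$. This gives a cycle. Hence Assumption \ref{as} implies $\beta_{ij}\beta_{ji}=\cos^2\theta\in(0,1)$ with $\theta/\pi$ irrational.

Use $(\xi_i,\xi_j,s_{-ij})$ as coordinates on $\R^n$. The map $r_ir_j$ fixes $s_{-ij}$ and acts on $(\xi_i,\xi_j)$ by the matrix
\[
\begin{pmatrix}-1&-2\beta_{ij}\\ 2\beta_{ji}&4\beta_{ij}\beta_{ji}-1\end{pmatrix},
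\]
which has determinant $1$ and trace $2\cos2\theta$. It is thus conjugate to an irrational rotation, and its powers are dense in a circle group. The generator of that group is a nonzero multiple of $r_jr_i-r_ir_j=4Y_{ij}$, where
\[
Y_{ij}(s)=\beta_{ij}\xi_j(s)e_i-\beta_{ji}\xi_i(s)e_j .
\]
So $\overline W$ contains $\exp(tY_{ij})$ for every link and every real $t$.

Suppose the vectors $Y_{ij}(x)=\beta_{ij}e_i-\beta_{ji}e_j$ span $\R^n$. Composing $n$ of these flows and applying the inverse function theorem, we see that $\overline Wx$ contains a neighborhood of $x$. Then $\overline Wx$ meets the open set $\Omega$, and hence so does $Wx$. The corresponding composition of the $\sigma_i$ carries $\varepsilon x$ into $\varepsilon\Omega$ for small $\varepsilon$, contradicting Lemma \ref{lem:close}.

Some $\lambda\ne0$ is therefore orthogonal to all the $Y_{ij}(x)$, which means $\lambda_i\beta_{ij}=\lambda_j\beta_{ji}$. Since $G$ is connected and $\beta_{ij}\beta_{ji}>0$ on links, we may take all $\lambda_i>0$. The matrix $\mathrm{diag}(\lambda)(I-\beta)$ of $Q$ is symmetric with positive principal minors, so $Q$ is positive definite. We have $\partial_iQ=2\lambda_i\xi_i$, so $r_i$ is the $Q$-orthogonal reflection that sends $e_i$ to $-e_i$.

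Transitivity is immediate for a single player. For a linked pair, the level sets are the orbits of the circle group above. For $C=N$, the orbit $\overline Wx$ is a compact submanifold of the ellipsoid $\{Q=Q(x)\}$. It has dimension $n-1$, because the vectors $Y_{ij}(x)$ along a spanning tree are independent. The ellipsoid is connected, so the orbit is all of it. Scaling gives the other ellipsoids.
\end{proof}

\subsection{Proof of Proposition \ref{prop:formal}}

Write $|s|=Q(s)^{1/2}$ and $\Sigma=\{|s|=1\}$. Suppose $P$ is a polynomial, equal to $-Q$ plus higher terms, with $P\circ\sigma_i-P=O(|s|^d)$ for every $i$. This holds for $P=-Q$ and $d=3$. It suffices to show that adding a homogeneous polynomial of degree $d$ improves the error to $O(|s|^{d+1})$.

Let $H$ be the space of homogeneous polynomials of degree $d$. For a word $w=i_1\cdots i_L$ in the players, let $\sigma_w=\sigma_{i_L}\circ\dots\circ\sigma_{i_1}$, with linear part $r_w$. Define $f_w\in H$ by
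\[
P\circ\sigma_w-P=f_w+O(|s|^{d+1}).
\]
Then
\begin{equation}\label{eq:cocycle}
f_{vw}=f_v+f_w\circ r_v .
\end{equation}
If $\bar w$ is the reversed word, then $\sigma_{\bar w}=\sigma_w^{-1}$, and so $f_{\bar w}\circ r_w=-f_w$.

\medskip\noindent\emph{Case 1: the set $\{f_w\}$ is bounded.} Give $H$ the $L^2$ norm from the $Q$-rotation-invariant measure on $\Sigma$. The maps $F\mapsto f_i+F\circ r_i$ are isometric involutions of $H$. By \eqref{eq:cocycle}, they permute the set $\{f_w\}$. They therefore fix the center $F$ of the unique smallest closed ball containing that set. Thus $f_i+F\circ r_i-F=0$ for all $i$, and $P+F$ has error $O(|s|^{d+1})$.

\medskip\noindent\emph{Case 2: the set $\{f_w\}$ is unbounded.} We construct an improvement cycle. The idea is to drift away from the equilibrium through indifference moves, and then to improve back to the starting point.

Let $\|\cdot\|$ be the supremum norm on $\Sigma$. As $H$ is finite dimensional, there is $\zeta>0$ such that $|F(y)-F(y')|\le\|F\|/2$ whenever $F\in H$ and $y,y'\in\Sigma$ are within distance $\zeta$. By Lemma \ref{lem:linear} and compactness, there is a finite set $\mathcal V$ of words such that, for any $y,y'\in\Sigma$, some $v\in\mathcal V$ has $|r_vy-y'|<\zeta$. Choose $w$ with $\|f_w\|\ge2+2\max_{v\in\mathcal V}\|f_v\|$. Reversing $w$ if necessary, we have $f_w(y')=-\|f_w\|$ for some $y'\in\Sigma$. By \eqref{eq:cocycle}, every $y\in\Sigma$ then has a word $v\in\mathcal V$ with
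\[
f_{vw}(y)\le\|f_v\|-\|f_w\|/2\le-1 .
\]
Only finitely many words are involved. Hence, for every sufficiently small $s\ne0$, one of them carries $s$ to a point $s'$ with
\begin{equation}\label{eq:drift}
P(s')\le P(s)-|s|^d/2,
\end{equation}
passing only through points of norm at most $2|s|$.

Fix $y^0\in\Omega$ and $\Lambda>\max\{|x|,|y^0|\}$, and let $Z=\{y:\Lambda\le|y|\le2\Lambda\}$. Start at $\varepsilon x$, for small $\varepsilon$, and repeat the step \eqref{eq:drift} as long as the norm is below $\varepsilon\Lambda$. Near the origin we have $|s|^2/2\le-P(s)\le2|s|^2$. Since $-P$ increases, the iterates have norm at least $\varepsilon|x|/2$. So $-P$ increases by at least a fixed positive amount at each step, and the process must stop. It stops in $\varepsilon Z$.

It remains to get from $\varepsilon Z$ to $\varepsilon\Omega$. Take $y\in Z$. By Lemma \ref{lem:linear}, an element of $W$ carries $y$ as close as we like to a multiple of $e_1$. We have $r_1^te_1=(1-2t)e_1$, so for some $t\in[0,\frac12]$ the map $r_1^t$ then reduces the norm to exactly $|y^0|$. Another element of $W$ carries the result into $\Omega$. Since $Z$ is compact and $\Omega$ is open, finitely many such compositions suffice, and the corresponding compositions of the $\sigma_i^t$ carry every point of $\varepsilon Z$ into $\varepsilon\Omega$ when $\varepsilon$ is small. All points visited have norm $O(\varepsilon)$. Lemma \ref{lem:close} now contradicts acyclicity, so only Case 1 occurs. \qed

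\section{Additive Potentials}\label{sec:additive}

In this section the game is acyclic near the origin, $G$ has a distinguishable pair, and $P$ is the series from Proposition \ref{prop:formal}. All series are formal unless we say that they converge. A \textbf{unit} is a series with nonzero constant term. We use two elementary facts. A product of nonzero series is nonzero. And if $f$ converges, with zero constant term and nonzero linear part, then convergence of $fg$ implies convergence of $g$, as we see by taking $f$ to be a coordinate.

\subsection{Proof Preliminaries}

\begin{lemma}\label{lem:inv}
Let $C$ be a block. A series that is invariant under $\sigma_i$ for all $i\in C$ can be written as a series in $P$ and $s_{-C}$.
\end{lemma}

\begin{proof}
The homogeneous part of lowest degree is invariant under $\overline W_C$. Complete the square to write $Q=Q'(y)+Q''(s_{-C})$, where $y$ is $s_C$ minus a linear function of $s_{-C}$. By Lemma \ref{lem:linear}, the lowest part depends on $y$ only through $Q'(y)$. Its restriction to a line through $y=0$ is an even polynomial, so it is a polynomial in $Q'(y)$ and $s_{-C}$. It therefore equals $F(-Q,s_{-C})$ for a polynomial $F$. Subtracting $F(P,s_{-C})$ leaves an invariant series of higher order, and we repeat.
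\end{proof}

Call two unlinked pairs $\{k,l\}$ and $\{k',l\}$ \textbf{adjacent} if $k$ and $k'$ are linked. A \textbf{class} is an equivalence class of unlinked pairs under the relation generated by adjacency. Part (a) of the next lemma is a result of \citet{Gallai}, applied to the complement of $G$.

\begin{lemma}\label{lem:graph}
\leavevmode
\begin{enumerate}
\item All distinguishable pairs lie in one class $\A$, and every player belongs to a pair in $\A$.
\item Let $M\subseteq N$ be disjoint from some fork, and let $K$ be the component of $G-M$ containing that fork. If no pair in $\A$ has one member in $M$ and the other in $K$, then $M$ is empty.
\end{enumerate}
\end{lemma}

\begin{proof}
The players covered by a class form a module. Indeed, if an uncovered player $m$ were linked to $k$ but not to $l$, for a pair $\{k,l\}$ in the class, then $\{m,l\}$ would be in the class. So $m$ treats the two members of each pair alike, and adjacent pairs overlap. It follows that the class of a distinguishable pair covers $N$.

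Suppose two different classes $\A$ and $\A'$ cover $N$, and choose $\{v,a\}\in\A$ and $\{v,b\}\in\A'$. Then $a$ and $b$ are distinct and unlinked. By symmetry, we may suppose $\{a,b\}\notin\A$. The pair $\{k,l\}=\{v,a\}$ thus has the following property: $\{b,k\}$ and $\{b,l\}$ are both unlinked pairs outside $\A$. This property passes to any adjacent pair $\{k',l\}$. We have $k'\ne b$, because $k'$ is linked to $k$. Player $b$ is not linked to $k'$, as otherwise $\{b,l\}\in\A$. And $\{b,k'\}$ is adjacent to $\{b,k\}$, so it is outside $\A$. Hence no pair in $\A$ contains $b$, a contradiction.

For part (b), two tips of the fork form a pair of $\A$ inside $K$. If $\{k,l\}\in\A$ lies in $K$ and $\{k',l\}$ is adjacent to it, then $k'\in K\cup M$, and the hypothesis excludes $k'\in M$. So every pair in $\A$ lies in $K$, and $K=N$.
\end{proof}

We can now choose the scale on which the potential is additive.

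\begin{Prop}\label{prop:additive}
There is a series $\Phi=-Q+(\text{terms of degree at least }3)$, invariant under every $\sigma_i$, with $\partial_k\partial_l\Phi=0$ for all $\{k,l\}\in\A$. If another invariant series has a vanishing cross derivative for some pair in $\A$, it is an affine function of $\Phi$.
\end{Prop}

\begin{proof}
Let $k$ and $l$ be unlinked. Since $\mu_k$ does not involve $s_l$, differentiating $P\circ\sigma_k=P$ shows that $\partial_lP$ is invariant under $\sigma_k$. By Lemma \ref{lem:inv}, $\partial_lP=F(P,s_{-k})$ for some $F$. Writing $F'$ for the derivative in the first argument, we get
\begin{equation}\label{eq:cross}
\partial_k\partial_lP=F'(P,s_{-k})\,\partial_kP .
\end{equation}
So $\partial_kP$ divides $\partial_k\partial_lP$, and by symmetry so does $\partial_lP$. These two series have independent linear parts, so they are part of a formal coordinate system, and their product also divides $\partial_k\partial_lP$. Define the series
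\[
R_{kl}=\frac{\partial_k\partial_lP}{\partial_kP\,\partial_lP}.
\]
By \eqref{eq:cross}, $R_{kl}\,\partial_lP$ is invariant under $\sigma_k$. So is $\partial_lP$, and hence so is $R_{kl}$. By symmetry, $R_{kl}$ is also invariant under $\sigma_l$.

Now let $\{k,l\}$ and $\{k',l\}$ be adjacent. Then $\partial_lP$ is invariant under both $\sigma_k$ and $\sigma_{k'}$. Applying Lemma \ref{lem:inv} to the block $\{k,k'\}$ gives $\partial_lP=\tilde F(P,s_{-kk'})$, and therefore
\[
R_{kl}\,\partial_lP=\tilde F'(P,s_{-kk'})=R_{k'l}\,\partial_lP .
\]
Thus $R_{kl}$ is the same series for all pairs in $\A$. Since $\A$ covers $N$, this series is invariant under every $\sigma_i$. By Lemma \ref{lem:inv} once more, it equals $R(P)$ for a series $R$ in one variable.

Let $\varphi$ be the formal solution of $\varphi''+R\varphi'=0$ with $\varphi(0)=0$ and $\varphi'(0)=1$, and set $\Phi=\varphi(P)$. For $\{k,l\}\in\A$,
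\[
\partial_k\partial_l\Phi=\big(\varphi''(P)+R(P)\varphi'(P)\big)\,\partial_kP\,\partial_lP=0 .
\]
Any other invariant series is $\chi(\Phi)$ for some $\chi$, by Lemma \ref{lem:inv}. Its cross derivative for $\{k,l\}\in\A$ is $\chi''(\Phi)\,\partial_k\Phi\,\partial_l\Phi$, which vanishes only if $\chi$ is affine.
\end{proof}

To prove convergence, we show that the preferences of a fork's center determine her marginal potential, up to a factor. For any series $F$ that is invariant under $\sigma_i$, consider the divided difference
\[
\Delta_i^F(a,b,s_{-i})=\frac{F(a,s_{-i})-F(b,s_{-i})}{a-b}.
\]
It vanishes when $b=\mu_i(a,s_{-i})$, so it is a multiple of $\delta_i$. Comparing coefficients of $b$ gives
\begin{equation}\label{eq:unit}
\Delta_i^F=T\,\delta_i,\qquad\text{with }T(0)=\partial_i^2F(0)/\partial_i^2u_i(0).
\end{equation}

\begin{lemma}\label{lem:fork}
Let $i$ be the center of a fork with tips $j,k,l$, and let $z$ list the actions of the players outside the fork. There is a convergent series $V$ with the following property. If $F$ is invariant under $\sigma_i$, has $\partial_i^2F(0)\ne0$, and satisfies $\partial_j\partial_kF=\partial_j\partial_lF=\partial_k\partial_lF=0$, then
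\[
\partial_iF=\rho(z)\,\partial_iV\quad\text{for some unit }\rho .
\]
If $i$ has threshold preferences, then $V=\gamma(s_i)X_i-\nu(s_i)$ for some $\gamma$ and $\nu$.
\end{lemma}

\begin{proof}
Write $\Delta^{ab}=\Delta_i^F(a,b,s_{-i})$. By \eqref{eq:unit}, its derivatives in $s_j$, $s_k$ and $s_l$ are units. Each of these derivatives is free of the actions of the other two tips.

We first determine $\Delta^{ab}$ for each pair of actions. We can solve $\delta_i=0$ analytically either for $s_l=\eta(a,b,s_j,s_k,z)$ or for $s_j=\tilde\eta(a,b,s_k,s_l,z)$. The series $\Delta^{ab}$ vanishes under either substitution. Differentiating the first of these identities in $s_j$ and in $s_k$ gives
\[
\frac{\partial_j\Delta^{ab}}{\partial_k\Delta^{ab}}=\frac{\partial_j\eta}{\partial_k\eta}.
\]
Set $s_k=0$ in this equation. Let $h(a,b,s_j,z)$ be the resulting right side, which is a convergent unit, and let $\rho^{ab}=\partial_k\Delta^{ab}|_{s_k=0}$, which is a unit in $(a,b,z)$. Then $\partial_j\Delta^{ab}=\rho^{ab}h$. Integrating from $s_j=\tilde\eta$, where $\Delta^{ab}$ vanishes, we obtain
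\[
\Delta^{ab}=\rho^{ab}E^{ab},\qquad\text{where }E^{ab}=\int_{\tilde\eta}^{s_j}h(a,b,y,z)\,dy .
\]
The series $E^{ab}$ converges, is symmetric in $a$ and $b$, and does not depend on $F$. Its derivative in $b$ at the origin is nonzero.

We next compare different pairs. For three actions $a,b,c$, the definition of $\Delta$ gives
\[
(a-b)\rho^{ab}E^{ab}+(b-c)\rho^{bc}E^{bc}+(c-a)\rho^{ca}E^{ca}=0 .
\]
Differentiating in $s_k$ at $s_k=0$ gives the same identity with each $E$ replaced by $1$. Multiply the new identity by $E^{ca}$ and subtract it from the old one:
\[
(a-b)\rho^{ab}(E^{ab}-E^{ac})+(b-c)\rho^{bc}(E^{cb}-E^{ca})=0 .
\]
Let $D(a;b,c)=(E^{ab}-E^{ac})/(b-c)$, a convergent unit that may also involve $s_{-i}$. Dividing by $(a-b)(b-c)$ leaves $\rho^{ab}D(a;b,c)=\rho^{bc}D(c;b,a)$. Setting $b=c=0$, we conclude that
\[
F(a,s_{-i})-F(0,s_{-i})=a\rho^{a0}E^{a0}=\rho^{00}\cdot aE^{a0}\,\frac{D(0;0,a)}{D(a;0,0)}.
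\]
Take $\rho=\rho^{00}$, and let $V(a,s_{-i})$ be the factor that multiplies it.

With threshold preferences, $h=g_{ij}/g_{ik}$ and $E^{ab}=(X_i-\tau_i(a,b))/g_{ik}$. Then $D$ does not involve $s_{-i}$, and $V$ has the stated form.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

Clearly (c) implies (b), and (b) implies (a). Assume (a), and take $\Phi$ from Proposition \ref{prop:additive}. We show that $\Phi$ converges.

Let $i$ be the center of a fork. By Lemma \ref{lem:fork}, there is a unit $\rho$, free of the four actions in the fork, such that $\partial_i\Phi/\rho$ converges. Among all such units, choose one that involves the fewest variables. Let $M$ be the set of players whose actions it involves, and let $K$ be the component of $G-M$ containing the fork.

We claim that $\Psi_q=\partial_q\Phi/\rho$ converges for every $q\in K$. Suppose it converges for $p\in K$, and let $q\in K$ be a neighbor of $p$. Differentiating $\Phi\circ\sigma_q=\Phi$ in $s_p$ gives
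\[
(\partial_q\Phi\circ\sigma_q)\,\partial_p\mu_q=\partial_p\Phi-\partial_p\Phi\circ\sigma_q .
\]
Since $q\notin M$, we have $\rho\circ\sigma_q=\rho$, and so
\[
(\Psi_q\circ\sigma_q)\,\partial_p\mu_q=\Psi_p-\Psi_p\circ\sigma_q .
\]
The series $\partial_p\mu_q$ is a convergent unit, with constant term $2\beta_{qp}$. Hence $\Psi_q\circ\sigma_q$ converges, and so does $\Psi_q$. The claim follows by induction along paths in $K$.

Suppose $\{m,q\}\in\A$ with $m\in M$ and $q\in K$. Then $\partial_m(\rho\Psi_q)=0$, that is,
\[
\frac{\partial_m\rho}{\rho}\,\Psi_q=-\partial_m\Psi_q .
\]
Because $\Psi_q$ has zero constant term and nonzero linear part, $\partial_m\rho/\rho$ converges. Integrating in $s_m$ shows that $\rho$ is $\rho|_{s_m=0}$ times a convergent unit. This contradicts our choice of $\rho$. By Lemma \ref{lem:graph}(b), $M$ is empty. So $\rho$ is constant, $K=N$, and every partial derivative of $\Phi$ converges. Therefore $\Phi$ converges.

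For each player $q$, equation \eqref{eq:unit} now gives $\Delta_q^\Phi=T\delta_q$, with $T$ analytic and $T(0)>0$. Thus $\Phi$ and $u_q$ rank $q$'s actions in the same way near the origin, which proves (c).

Any analytic ordinal potential is invariant under all the $\sigma_q$. If it satisfies (c), it is an affine function of $\Phi$ by Proposition \ref{prop:additive}, and the slope must be positive. Finally, if $G$ is prime, every unlinked pair is distinguishable. The variables in each monomial of $\Phi$ then form a clique, and grouping the monomials gives \eqref{eq:clique}. \qed

\subsection{Discussion}

Theorem \ref{thm:main} claims additivity only across distinguishable pairs. The restriction cannot be dropped.

\begin{example}
Let $G$ have a fork, and suppose players $j$ and $k$ each have $i$ as their only neighbor. Choose a symmetric $\beta$ satisfying Assumption \ref{as}, let $Q=\sum_qs_q\xi_q$, and set
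\[
\Phi=-Q+\xi_j^2\xi_k^2 .
\]
Give $j$ and $k$ the utilities $-\xi_j^2$ and $-\xi_k^2$. Give every other player the sum of the monomials of $\Phi$ that contain her action. This is a game on $G$ with slopes $\beta$. Up to terms free of $s_j$, we have $\Phi=-(1-\xi_k^2)\xi_j^2$, and similarly for $k$. So $\Phi$ is an ordinal potential near the origin. It satisfies (c), because $\{j,k\}$ is a module. But $\partial_j\partial_k\Phi\neq0$, so by uniqueness no analytic ordinal potential has the form \eqref{eq:clique}.
\end{example}

The fork enters only in the proof of convergence. On any connected network, Proposition \ref{prop:formal} gives a necessary condition for acyclicity at every order of the Taylor expansion. Proposition \ref{prop:additive} needs just one distinguishable pair.

\section{Proofs of Theorems \ref{thm:sep} and \ref{thm:agg}}\label{sec:global}

Both proofs start from the potential $\Phi$ constructed above and show that the factor $\rho$ in Lemma \ref{lem:fork} is constant. Analyticity then extends the resulting identities away from the equilibrium.

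\begin{proof}[Proof of Theorem \ref{thm:sep}]
Clearly (c) implies (b), and (b) implies (a). Assume (d), and define
\[
h_{ij}(s_i,s_j)=g_{ij}(s_i,s_j)-g_{ij}(s_i,0)-g_{ij}(0,s_j)+g_{ij}(0,0).
\]
Integrating (d) twice gives $\lambda_ih_{ij}(s_i,s_j)=\lambda_jh_{ji}(s_j,s_i)$ on the interior of $S$, and by continuity on $S$. Then (c) holds with $\phi_{ij}=\lambda_ih_{ij}$ and $\phi_i=\lambda_iu_i(s_i,0)$.

It remains to show that (a) implies (d). For each player $i$, Lemma \ref{lem:fork} applies both to $\Phi$ and to $u_i$. Hence
\[
\partial_i\Phi=\rho_i\,\partial_iu_i
\]
for a unit $\rho_i$, which this equation determines uniquely. Let $M_i$ be the set of players whose actions appear in $\rho_i$. By the lemma, $M_i$ contains neither $i$ nor a tip of any fork centered at $i$. If $m$ is not linked to $i$, then $0=\partial_m\partial_i\Phi=\partial_m\rho_i\,\partial_iu_i$, so $M_i\subseteq N_i$. Since $G$ is prime, it follows that $M_i$ does not contain three mutually unlinked players.

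Take $q\in N_i\setminus M_i$. Then
\begin{equation}\label{eq:iq}
\partial_i\partial_q\Phi=\rho_i\,\partial_i\partial_qu_i,
\end{equation}
and $\partial_i\partial_qu_i$ is a unit that involves only $s_i$ and $s_q$. We claim that $i\notin M_q$. Suppose otherwise, and let $m$ be a tip of a fork centered at $q$. Then $m\notin M_q$, so $m\neq i$ and $\partial_q\partial_m\Phi=\rho_q\,\partial_q\partial_mu_q$. Computing the third derivative from this equation and from \eqref{eq:iq}, we get
\[
\partial_m\rho_i\cdot\partial_i\partial_qu_i=\partial_i\partial_q\partial_m\Phi=\partial_i\rho_q\cdot\partial_q\partial_mu_q\neq0 .
\]
So all three tips lie in $M_i$, which is impossible. This proves the claim.

Consequently $\rho_i\,\partial_i\partial_qu_i=\rho_q\,\partial_i\partial_qu_q$. This equation shows that $\rho_q/\rho_i$ involves only $s_i$ and $s_q$. Neither $\rho_i$ nor $\rho_q$ involves these actions, so the ratio is constant and $M_q=M_i$.

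By induction, $M_q=M_i$ for every $q$ in the component $K$ of $G-M_i$ containing $i$. As $M_q\subseteq N_q$, every member of $M_i$ is linked to every member of $K$. Lemma \ref{lem:graph}(b) shows that $M_i$ is empty. Each $\rho_i$ is therefore a constant $\lambda_i=\partial_i^2\Phi(0)/\partial_i^2u_i(0)>0$. Equation \eqref{eq:iq} gives (d) near the origin, and hence on the interior of $S$ by analyticity.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:agg}]
If (c) holds, then \eqref{eq:canonpot} is an ordinal potential, and (a) follows. Assume (b). Applying \eqref{eq:mid} repeatedly expresses $\tau_i(a,b)$ as the average of $\tau_i$ over the $2^k$ equal subintervals between $a$ and $b$. Letting $k\to\infty$ gives
\begin{equation}\label{eq:divided}
\tau_i(a,b)=\frac{c_i(a)-c_i(b)}{a-b},\qquad\text{where }c_i'(y)=\tau_i(y,y).
\end{equation}
For the utility \eqref{eq:canon}, the gain from $a$ over $b$ is then $(a-b)(X_i-\tau_i(a,b))$. This proves (c).

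Now assume (a). Near the origin, $\delta_q$ is a positive unit times $X_q-\tau_q$ for every $q$. Let $i$ and $i'$ be the centers of a double fork. Lemma \ref{lem:fork} gives
\[
\partial_i\Phi=\rho\,\big(\gamma'(s_i)X_i-\nu'(s_i)\big),\qquad
\partial_{i'}\Phi=\tilde\rho\,\big(\tilde\gamma'(s_{i'})X_{i'}-\tilde\nu'(s_{i'})\big),
\]
where both $\rho$ and $\tilde\rho$ are free of $s_i$ and $s_{i'}$. Equating cross derivatives yields
\[
\rho\,\gamma'(s_i)\,g_{ii'}=\tilde\rho\,\tilde\gamma'(s_{i'})\,g_{i'i}.
\]
The right side is free of $s_i$, so $\gamma'$ is constant. It is nonzero because $\partial_i\partial_{i'}\Phi(0)\neq0$.

Let $M$ be the set of players whose actions appear in $\rho$, and let $K$ be the component of $G-M$ containing the fork centered at $i$. We claim that each $q\in K$ has a constant $\kappa_q\ne0$ such that
\begin{equation}\label{eq:affine}
\partial_q\Phi-\kappa_q\,\rho X_q=\rho\cdot(\text{a series in }s_q).
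\end{equation}
We have just shown this for $i$. Suppose it holds for $p\in K$, and let $q\in K$ be a neighbor of $p$. Then $\partial_p\Delta_q^\Phi=\kappa_p\,\rho\,g_{pq}$. Put $\kappa_q=\kappa_pg_{pq}/g_{qp}$. The series $\Delta_q^\Phi-\kappa_q\rho\,(X_q-\tau_q)$ is free of $s_p$. By \eqref{eq:unit}, it vanishes when $s_p$ solves $X_q=\tau_q(a,b)$. It is therefore zero:
\begin{equation}\label{eq:deltaq}
\Delta_q^\Phi(a,b,s_{-q})=\kappa_q\,\rho\,\big(X_q-\tau_q(a,b)\big).
\end{equation}
Setting $a=b$ proves \eqref{eq:affine} for $q$. Every member of $K$ has a neighbor in $K$, so \eqref{eq:deltaq} holds throughout $K$.

If $\{m,q\}\in\A$ with $m\in M$ and $q\in K$, differentiating \eqref{eq:deltaq} in $s_m$ gives $\partial_m\rho=0$, a contradiction. By Lemma \ref{lem:graph}(b), $\rho$ is constant and $K=N$. Put $\lambda_q=\kappa_q\rho$, which is positive because $\Phi$ is an ordinal potential. Then $\lambda_pg_{pq}=\partial_p\partial_q\Phi=\lambda_qg_{qp}$. Every divided difference satisfies the identity \eqref{eq:mid}, so \eqref{eq:deltaq} shows that $\tau_q$ satisfies it near the origin. By analyticity it does so on $B_q\times B_q$, which proves (b).
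\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:psi}]
Return to the original coordinates and drop the subscript $i$. Assumption \ref{as} gives $\psi'\ne0$ and $C''>0$ at the equilibrium. If the game is acyclic near $s^*$, then \eqref{eq:divided} holds there, and indifference at the threshold says
\[
\psi\left(\frac{c(y+t)-c(y-t)}{2t}\right)=\frac{C(y+t)-C(y-t)}{2t}.
\]
The terms of order $1$ and $t^2$ give $\psi(c')=C'$ and $\psi'(c')\,c'''=C'''$. Differentiating the first equation once shows that $c''\ne0$. Differentiating it twice and subtracting the second gives $\psi''(c')\,(c'')^2=0$. So $\psi''$ vanishes on an interval, and hence everywhere.
\end{proof}

Some hypothesis on the network is needed in Theorem \ref{thm:agg}.

\begin{example}
Place the players on a line, let $S_i=\R$, and set $s_0=s_{n+1}=0$. The utilities
\[
u_i=-e^{2s_{i-1}-s_i}-e^{2s_i-s_{i+1}}
\]
have the exact potential $-\sum_{i=0}^ne^{2s_i-s_{i+1}}$. They are strategically equivalent to $-e^{X_i-s_i}-e^{2s_i}$, where $X_i=2s_{i-1}+s_{i+1}$, so preferences are of threshold type. The best reply is $(X_i-\ln2)/3$, and Assumption \ref{as} holds with $\beta_{ij}\beta_{ji}=2/9$ on each link. A utility \eqref{eq:canon} with this best reply is quadratic in $s_i$, and so is symmetric about its peak. But at a displacement $t$ from the best reply, $u_i$ is proportional to $-(2e^{-t}+e^{2t})$, which is not even in $t$.
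\end{example}

\section{Final Remarks}

Ordinal potential games are usually regarded as a far larger class than exact potential games. For the games studied here, the two classes coincide near the equilibrium, up to strategic equivalence, whenever the network is prime and has a fork. The reason is that a potential must respect each player's disregard of those who are not her neighbors, and these restrictions overlap enough to fix a single scale. For the utilities most used in applications, checking for a potential reduces to checking a cross-derivative identity or the three indifferences in \eqref{eq:mid}.

Several questions remain open. Theorem \ref{thm:main} is local, and we obtain global conclusions only for the utilities in Theorems \ref{thm:sep} and \ref{thm:agg}. We do not know whether an invariant series can always be chosen to converge on networks with no fork and at least three players. We also give no bound on the length of the cycles that a game without a potential must contain. Finally, our arguments do not cover resonant slopes, multidimensional actions, or finite action sets.

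\end{document}
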